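\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nx}{\nabla_x}
\newcommand{\nv}{\nabla_v}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Hypocoercivity from a commutation relation]{Hypocoercivity for linear kinetic equations from a commutation relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract hypocoercivity theorem of Dolbeault, Mouhot and Schmeiser, under the original assumptions and with constants in closed form. The commutator of the generator with a left inverse of the transport operator is the identity on local equilibria. Duhamel's formula and the ordinary entropy inequality then bound the operator norm of the semigroup by $O(t^{-1/2})$, which forces exponential decay. The proof involves no modified entropy and no small parameter.
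\end{abstract}

\maketitle

\section{Method, result and comments}

\subsection{Kinetic equations with degenerate dissipation}

This note is about the large time behaviour of the solutions of
\begin{equation}\label{eq:base}
\partial_t f+\sT f=\sL f\,,\qquad f(0)=f_I\,,
\end{equation}
in a Hilbert space $\cH$. In kinetic theory, $f(t,x,v)$ is a fluctuation around a global equilibrium, $\sT=v\cdot\nx-\nx V\cdot\nv$ is the skew symmetric \emph{transport operator}, and $\sL$ is a dissipative \emph{collision operator}. The null space $\cN(\sL)$ consists of the \emph{local equilibria}, and we write $\Pi$ for the orthogonal projection onto it. The \emph{entropy inequality}
\begin{equation}\label{eq:entropy}
\frac d{dt}\,\|f\|^2\le-\,2\,\lambda_m\,\|(1-\Pi)f\|^2
\end{equation}
has a right hand side which does not see $\Pi f$. The problem of \emph{hypocoercivity} is to show that $f$ nevertheless decays exponentially, at a computable rate.

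Dolbeault, Mouhot and Schmeiser solved this problem under four abstract assumptions \cite[Theorem~2]{DMS}. Building on an idea of H\'erau \cite{Herau}, they add a small cross term to $\frac12\|f\|^2$ and show that the resulting \emph{modified entropy} is a Lyapunov functional. For related results we refer to \cite{Villani} on the general theory; to \cite{GS} on questions of domains; to \cite{FLL} on a better choice of the cross term; to \cite{AAMN,CLW,BLW} on space-time Poincar\'e inequalities; and to \cite{BFLS} on bounds for the inverse of the generator.

Our aim is to prove the theorem of \cite{DMS} with \eqref{eq:entropy} as the only differential inequality. The information on $\Pi f$ will come from a \emph{linear identity} for the solution, which we first explain informally.

\subsection{A formal commutation relation}

Let $\sG=\sL-\sT$, and suppose for a moment that a bounded operator $\sX$ satisfies $[\sG,\sX]:=\sG\sX-\sX\sG=1$. Then
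\[
t\,e^{t\sG}=[e^{t\sG},\sX]\,.
\]
The right hand side is bounded uniformly in $t$, so that $\|e^{t\sG}\|\to0$, and for a semigroup this means exponential decay. This is a semigroup version of Wielandt's proof \cite{Wielandt} that the identity is not the commutator of two bounded operators.

An exact relation is more than we need. By \eqref{eq:entropy}, an error of size $\|(1-\Pi)f\|$ contributes only $O(\sqrt t)$ over a time $t$, which is negligible compared with $t$. It is therefore enough that $[\sG,\sX]$ be bounded and \emph{equal to the identity on local equilibria}. If $u$ is a local equilibrium, then $\sG u=-\sT u$, and in kinetic models $\sT u$ is orthogonal to $\cN(\sL)$. So we can choose $\sX$ with $\sX u=0$ and $\sX\sT u=u$, and this gives $[\sG,\sX]\,u=u$.

\subsection{The abstract result and its proof}

Let $\sL$ and $\sT$ be closed operators on a real Hilbert space $\cH$; in the complex case, use the real part of the scalar product. We assume that $\sL-\sT$, or its closure, generates a strongly continuous semigroup. We call this generator $\sG$ and set
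\[
\cV:=\cN(\sL)\cap\cD(\sT)\subset\cD(\sG)\,,\qquad \sA:=\big(1+(\sT\Pi)^*(\sT\Pi)\big)^{-1}(\sT\Pi)^*\,.
\]
The assumptions are those of \cite{DMS}, with positive constants $\lambda_m$, $\lambda_M$ and $C_M$.

\medskip\noindent{\bf Assumption (H1)} (microscopic coercivity): \emph{$\sL$ is symmetric, and}
\[
-\scalar{\sL f}f\ge\lambda_m\,\|(1-\Pi)f\|^2\quad\mbox{for all }f\in\cD(\sL)\,.
\]

\noindent{\bf Assumption (H2)} (macroscopic coercivity): \emph{$\sT$ is skew symmetric, and}
\[
\|\sT u\|^2\ge\lambda_M\,\|u\|^2\quad\mbox{for all }u\in\cV\,.
\]

\noindent{\bf Assumption (H3)}: $\Pi\,\sT\,\Pi=0$.

\medskip\noindent{\bf Assumption (H4)} (auxiliary bounds): \emph{$\sA\sT(1-\Pi)$ and $\sA\sL$ are bounded, and}
\[
\|\sA\sT(1-\Pi)f\|+\|\sA\sL f\|\le C_M\,\|(1-\Pi)f\|\quad\mbox{for all }f\in\cH\,.
\]

Let us spell out two conventions which are implicit in \cite{DMS}. First, the existence of $(\sT\Pi)^*$ means that $\cV$ is dense in $\cN(\sL)$, and $\sA$ is defined on all of $\cH$ in the weak sense: $\sA f$ is the element of $\cV$, given by Riesz's theorem, such that
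\begin{equation}\label{eq:A}
\scalar{\sA f}w+\scalar{\sT\sA f}{\sT w}=\scalar f{\sT w}\quad\mbox{for all }w\in\cV\,.
\end{equation}
Second, bounded operators are identified with their continuous extensions, and along solutions $\sA\sT$ splits as the sum of $\sA\sT(1-\Pi)$ and of the bounded operator $\sA\sT\Pi=1-(1+(\sT\Pi)^*(\sT\Pi))^{-1}$. Thus {\bf (H4)} gives
\begin{equation}\label{eq:AG}
\sA\sG\ \mbox{is bounded}\quad\mbox{and}\quad\|\sA\sG\,(1-\Pi)\|\le C_M\,,
\end{equation}
which is all we shall use of it. The splitting is automatic if, as in \cite{GS}, $\sG$ has a core in $\cD(\sL)\cap\cD(\sT)$ which $\Pi$ maps into $\cD(\sT)$. Without the splitting the theorem would be false; see Section~\ref{sec:toy}.

\medskip We now construct $\sX$. Since $\sT$ is closed, {\bf (H2)} shows that it maps $\cV$ one-to-one onto a closed subspace $\sT\cV$. Let $\sP$ be the orthogonal projection onto $\sT\cV$, and define $\sX:\cH\to\cV$ by
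\[
\sT\sX f=\sP f\,.
\]
Then $\sX\sT u=u$ for $u\in\cV$, and $\|\sX\|\le1/\sqrt{\lambda_M}$ by {\bf (H2)}.

\begin{lemma}\label{lem}
Under Assumptions {\bf (H2)--(H4)}, the operator $\sW:=1-[\sG,\sX]$ is bounded and, for all $f\in\cH$,
\[
\|\sW f\|\le K\,\|(1-\Pi)f\|\,,\quad\mbox{where}\quad K:=2+\big(1+\lambda_M^{-1}\big)\,C_M\,.
\]
\end{lemma}

\begin{proof}
Taking $w=\sX f-\sA f$ in \eqref{eq:A}, we find
\[
\lambda_M\,\|w\|^2\le\|\sT w\|^2=\scalar{f-\sT\sA f}{\sT w}=\scalar{\sA f}w\,,
\]
so that $\|\sX f\|\le(1+\lambda_M^{-1})\,\|\sA f\|$ for all $f\in\cH$. Since $\sL\sX=0$, we have $\sG\sX=-\sP$ and
\[
\sW=1+\sP+\sX\sG\,.
\]
Hence, by \eqref{eq:AG}, $\sW$ is bounded and $\|\sW(1-\Pi)\|\le K$. For $u\in\cV$, we have $\sP u=0$ by {\bf (H3)} and $\sX\sG u=-\sX\sT u=-u$, so that $\sW u=0$. By density, $\sW\,\Pi=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2]{DMS}}]\label{thm}
Under Assumptions {\bf (H1)--(H4)},
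\[
\|e^{t\sG}f_I\|\le C\,e^{-\lambda t}\,\|f_I\|\quad\mbox{for all }f_I\in\cH\mbox{ and }t\ge0\,,
\]
with constants that depend explicitly on $\lambda_m$, $\lambda_M$ and $C_M$. One can take
\[
C=2\,,\qquad\lambda=\frac{\log2}\tau\,,\qquad\tau:=8\,\max\Big\{\frac1{\sqrt{\lambda_M}}\,,\,\frac{K^2}{\lambda_m}\Big\}\,.
\]
\end{theorem}

\begin{proof}
Let $f_I\in\cD(\sG)$ with $\|f_I\|=1$, and $f(s):=e^{s\sG}f_I$. Assumption {\bf (H1)} and the skew symmetry of $\sT$ give \eqref{eq:entropy}. Therefore the semigroup is contractive and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:micro}
\int_0^t\|(1-\Pi)f(s)\|\,ds\le\sqrt{\frac t{2\,\lambda_m}}\,.
\end{equation}
The function $s\mapsto\sX f(s)$ is of class $C^1$ in $\cH$ and takes its values in $\cD(\sG)$, so that
\[
\frac d{ds}\Big(e^{(t-s)\sG}\,\sX f(s)\Big)=-\,e^{(t-s)\sG}\,[\sG,\sX]\,f(s)=e^{(t-s)\sG}\,\sW f(s)-f(t)\,.
\]
An integration over $s\in(0,t)$ yields
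\begin{equation}\label{eq:key}
t\,f(t)=e^{t\sG}\,\sX f_I-\sX f(t)+\int_0^te^{(t-s)\sG}\,\sW f(s)\,ds\,.
\end{equation}
By Lemma~\ref{lem}, \eqref{eq:micro} and the density of $\cD(\sG)$,
\[
\|e^{t\sG}\|\le\frac2{t\,\sqrt{\lambda_M}}+\frac K{\sqrt{2\,\lambda_m\,t}}\,.
\]
At $t=\tau$ each term is at most $1/4$. Hence $\|e^{t\sG}\|\le2^{-\lfloor t/\tau\rfloor}\le2\,e^{-\lambda t}$ for all $t\ge0$.
\end{proof}

Let us compare this argument with earlier ones. The proof in \cite{DMS} bounds $\sA$ and $\sT\sA$, shows that $\frac12\|f\|^2+\varepsilon\scalar{\sA f}f$ is equivalent to $\|f\|^2$, computes the five terms of its dissipation, bounds $\sA\sT\Pi$ from below, and adjusts two parameters so that the positive terms absorb the others. The closest variant we know is that of Fan, Li and Lu \cite{FLL}, written for Langevin dynamics. It allows $\sX$ in place of $\sA$ and follows the same steps. In the proof above no quadratic form has to be made positive and nothing has to be absorbed: \eqref{eq:key} is a formula for $f(t)$, to which we apply the triangle inequality. The operator $\sA$ appears only because {\bf (H4)} is written in terms of it. The space-time method of \cite{AAMN,CLW,BLW} also keeps the original norm and iterates a contraction over a time interval, but it rests on a Poincar\'e--Lions inequality or a divergence equation in the variables $(t,x)$, which we do not need.

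Several ingredients are borrowed. The operator $\sX$ is the Moore--Penrose inverse of $\sT\Pi$. Both $\sX$ and $\sP$ occur in the Schur complement computations of Bernard, Fathi, Levitt and Stoltz \cite{BFLS}, who point out the relation with $\sA$, and the products $\sX\sG$ and $\sG\sX$ are the counterparts of the terms estimated in \cite{DMS}. Dividing a commutator with the evolution by $t$ is a known way to obtain decay of correlations for unitary groups, with an unbounded conjugate operator; see Tiedra de Aldecoa \cite{Tiedra} and Georgescu, Larenas and Soffer \cite{GLS}. Commutators are also central in \cite{Villani}, where they serve to build a modified norm. What appears to be new is the reading of {\bf (H2)--(H4)} as a commutation relation, and its use through~\eqref{eq:key}.

Note finally that the symmetry of $\sL$ has not been used, and that $K$ can be replaced in Theorem~\ref{thm} by any upper bound for $\|\sW\|$.

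\subsection{The commutator in a toy problem}\label{sec:toy}

The mechanism can be seen on the Cattaneo model
\begin{equation}\label{eq:toy}
\partial_t\rho+\partial_xj=0\,,\qquad\partial_tj+\partial_x\rho=-\,j\,,
\end{equation}
which is the test case of \cite{DMS}. On the torus, a Fourier mode $k\in\mathbb Z\setminus\{0\}$, written in real form, leads to
\[
\sG=\begin{pmatrix}0&k\\-k&-1\end{pmatrix},\qquad
\sX=\begin{pmatrix}0&1/k\\0&0\end{pmatrix},\qquad
\sW=1-[\sG,\sX]=\begin{pmatrix}0&-1/k\\0&2\end{pmatrix}.
\]
The first column of $\sW$ vanishes, so that $\sW$ acts only on the damped component $j$, and $\|\sW\|\le\sqrt5$ uniformly in $k$. This gives $\tau=40$. We have made no attempt to optimize numerical factors: the exact rate is $1/2$, and a well tuned modified entropy comes closer to it than our estimate does.

The same model shows why the splitting of $\sA\sT$ has to be part of the meaning of {\bf (H4)}, whatever the proof. Consider \eqref{eq:toy} in $L^2(0,1)^2$ with the boundary conditions $j(1)=\delta\,\rho(0)$ and $j(0)=\delta\,\rho(1)$, where $\delta>0$. Then $\sT(\rho,j)=(j',\rho')$ is skew adjoint, $\cV=H^1_0\times\{0\}$, and {\bf (H1)--(H3)} hold with $\lambda_m=1$ and $\lambda_M=\pi^2$. Moreover $\sA\sL=-\sA(1-\Pi)$, and $\sA\sT(1-\Pi)$ vanishes on its dense domain $L^2\times H^1_0$. The inequality in {\bf (H4)} thus holds on this domain with $C_M=1$. However, the constant function $f=(1,\delta)$ satisfies $\|\sG f\|=\delta$, so that $\|e^{t\sG}\|\ge1-\delta\,t$, and no decay estimate is uniform in $\delta$.

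\section{Consequences for kinetic equations}

\subsection{General equilibria}

Let $F>0$ be a global equilibrium depending only on $\frac12|v|^2+V(x)$, and let $\cH$ be the space of functions with zero mass in $L^2(dx\,dv/F)$, where $(x,v)\in\R^d\times\R^d$. Set
\[
\rho_F:=\int_{\R^d}F\,dv\,,\qquad m_F:=\frac1d\int_{\R^d}|v|^2F\,dv\,,\qquad j_f:=\int_{\R^d}v\,f\,dv\,.
\]
Local equilibria have the form $\phi(x)\,F$, and $\sT(\phi\,F)=F\,v\cdot\nx\phi$. Therefore $\sX f=\phi\,F$, where $\phi$ is the weak solution of
\[
\nx\cdot(m_F\,\nx\phi)=\nx\cdot j_f\,,\qquad\int_{\R^d}\phi\,\rho_F\,dx=0\,.
\]
In other words, $\sX$ extracts the potential in a weighted Helmholtz decomposition of the flux. Since the assumptions are unchanged, Theorem~\ref{thm} can replace \cite[Theorem~2]{DMS} in the applications of that paper to BGK, Fokker--Planck and scattering operators. Checking the assumptions for a given model, in particular the elliptic estimate behind {\bf (H4)}, is a separate task, to which we add nothing.

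\subsection{Fokker--Planck operator with a convex potential}

Let $\sL f=\gamma\,\nv\cdot(\nv f+v\,f)$ with $\gamma>0$, let $V\in C^2(\R^d)$ be convex with $e^{-V}\in L^1(dx)$, and let $F$ be proportional to $e^{-|v|^2/2-V}$. Then $\lambda_m=\gamma$, and $\lambda_M$ is the spectral gap in the Poincar\'e inequality for $e^{-V}dx$. From $j_{\sL f}=-\gamma\,j_f$ we get $\sX\sL=-\gamma\,\sX$. Bochner's formula gives $\|\sX\sT(1-\Pi)\|\le\sqrt2$; see \cite[Lemma~1]{FLL}, with zero shift. Hence
\[
\|\sW\|\le2+\sqrt2+\frac\gamma{\sqrt{\lambda_M}}\,,
\]
and the proof of Theorem~\ref{thm} gives the rate
\[
\lambda=\frac{\log2}8\,\frac{\gamma\,\lambda_M}{\big(\gamma+(2+\sqrt2)\sqrt{\lambda_M}\big)^2}\,.
\]
Up to a numerical factor, this is the rate of \cite{CLW,FLL}. For $\gamma=\sqrt{\lambda_M}$ it has the optimal order $\sqrt{\lambda_M}$.

\end{document}
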